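\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title{A short construction of the system of\\ coalescing heavy diffusion particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.~Konarovskyi proved that there is a system of coalescing martingales which start from all points of $[0,1]$ and whose diffusion rates are the reciprocals of their masses. We give a short self-contained proof of this theorem. The interaction is encoded by two martingale conditions that involve neither masses nor meeting times, and so pass directly from finite systems to the limit. Tightness is needed only for the path of a single particle.
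\end{abstract}

\noindent\emph{MSC.} Primary 60K35; secondary 60G44.\\
\emph{Keywords.} Interacting particle system, modified massive Arratia flow, coalescence, martingale problem.

\section{Introduction and statement of the main result}

This paper concerns the model now known as the modified massive Arratia flow. A unit mass is spread uniformly over $[0,1]$, and every point of the interval is a particle. Particles that meet merge into a cluster which carries their total mass. A cluster of mass $m$ diffuses at rate $1/m$, and the motions of different clusters are uncorrelated. In the classical Arratia flow~\cite{Arratia} all rates equal one, so particles can be added one at a time. Here every particle influences the others through its mass, and all rates are infinite at time zero.

Countable systems with positive initial masses were studied by V.~Konarovskyi in~\cite{K10}. In~\cite{K17} he treated the uniform initial distribution and obtained the following theorem. Our aim is to give it a simpler proof. We fix $T>0$ and write $D([0,1],C[0,T])$ for the Skorohod space of right continuous maps from $[0,1]$ to $C[0,T]$ with left limits.

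\begin{thm}[{\cite[Theorem~1.1]{K17}}]\label{thm_main}
There is a random element $y$ of $D([0,1],C[0,T])$ with the following properties.
\begin{enumerate}
\item[(C1)] Each $y(u,\cdot)$, $u\in[0,1]$, is a continuous square integrable martingale for the filtration $\F_t=\sigma(y(v,s):\ v\in[0,1],\ s\leq t)$.
\item[(C2)] $y(u,0)=u$ for every $u\in[0,1]$.
\item[(C3)] $y(u,t)\leq y(v,t)$ whenever $u<v$ and $t\in[0,T]$.
\item[(C4)] With $m(u,t)=\Leb\{v\in[0,1]:\ y(v,s)=y(u,s)\text{ for some }s\leq t\}$,
\[
\langle y(u,\cdot)\rangle_t=\int_0^t\frac{ds}{m(u,s)},\qquad u\in[0,1],\ t\in[0,T].
\]
\item[(C5)] With $\tau_{u,v}=\inf\{t:\ y(u,t)=y(v,t)\}\wedge T$,
\[
\langle y(u,\cdot),y(v,\cdot)\rangle_{t\wedge\tau_{u,v}}=0,\qquad u,v\in[0,1],\ t\in[0,T].
\]
\end{enumerate}
\end{thm}

Thus $y(u,t)$ and $m(u,t)$ are the position and the mass of the cluster containing the particle $u$. The It\^o formula and the local time in~\cite{K17} are derived from $(C1)$--$(C5)$ alone, so they apply to the process built below. We do not address the question of uniqueness in law raised there.

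The known proofs of Theorem~\ref{thm_main} proceed by approximation. They face the difficulty that $\tau_{u,v}$ and $m$ are discontinuous functionals of $y$. The original proof~\cite{K17} obtains tightness in $D([0,1],C(0,T])$ from a three-point estimate and extends the limit to $t=0$. It then shows that the meeting times converge, and from this that the masses converge. V.~Konarovskyi and M.-K.~von~Renesse~\cite[Section~2]{KvR} gave a simplified construction directly on $[0,T]$. It still uses the three-point estimate and the convergence of meeting times and masses, for which it refers to~\cite{K17}. General initial distributions are treated in~\cite{K17b} by means of $L_2$-valued martingales. V.~Marx~\cite{Marx} approximates the model by smooth short-range interactions and also proves convergence of the masses. Closest in spirit to our argument is~\cite{K23}, on a more general sticky-reflecting model. There the quadratic variation is identified after the limit has been taken, using limits of operator-valued processes and the lower semicontinuity of projections in $L_2$.

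Our proof rests on two observations. The first is that the cluster of $u$ has diffusion rate $1/m$ and has weight $m$ in the centre of mass. The mass therefore cancels:
\begin{equation}\label{f_idea1}
\Big\langle y(u,\cdot),\int_0^1y(v,\cdot)\,dv\Big\rangle_t=t.
\end{equation}
Conversely, under $(C1)$, $(C3)$ and $(C5)$ the left-hand side equals $\int_0^tm(u,s)\,d\langle y(u,\cdot)\rangle_s$, so \eqref{f_idea1} gives back $(C4)$. The second observation is that $(C5)$ can be written without a stopping time:
\begin{equation}\label{f_idea2}
\int_0^t\Big(\min_{r\leq s}|y(u,r)-y(v,r)|\Big)\,d\langle y(u,\cdot),y(v,\cdot)\rangle_s=0.
\end{equation}
Each of \eqref{f_idea1} and \eqref{f_idea2} says that an explicit \emph{continuous} functional of the paths is a martingale. So we never have to prove that meeting times, masses or quadratic variations converge. We also need no tightness in a Skorohod space and no Hilbert space valued martingales.

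To our knowledge, this use of \eqref{f_idea1} and \eqref{f_idea2} is new. The other ingredients are adapted from earlier work, and we prove them in full. The finite systems, and the fact that their centre of mass is a Wiener process, appear in~\cite{K17}. Our one a priori estimate, Lemma~\ref{lem_mass}, follows the argument of~\cite[Lemma~2.16]{K17}; it was applied to finite systems, to obtain tightness and moment bounds, in~\cite{KvR,K17b}. Counting clusters by $\int du/m$ also comes from~\cite{KvR,K17b}, and finiteness of their number is used in~\cite{K17b} to obtain a c\`adl\`ag modification. Beginning with a countable dense set of particles goes back to R.~Arratia~\cite{Arratia}.

The finite systems are built and estimated in Section~\ref{sec_finite}. In Section~\ref{sec_tight} we take a limit for rational starting points, and in Section~\ref{sec_ext} we fill in the other points by monotonicity. The martingale conditions are carried to the limit in Section~\ref{sec_C1}, and $(C4)$, $(C5)$ are deduced from them in Section~\ref{sec_C45}.

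\section{Construction of the system}

We abbreviate $y(u,\cdot)$ to $y(u)$ and write $\|\cdot\|$ for the uniform norm on $[0,T]$. The letter $c$ denotes constants that depend only on $T$. Stochastic calculus is done in the usual augmentation of the filtration, in which continuous martingales remain martingales. We use the following textbook facts about a continuous martingale $M$ on $[0,T]$; see~\cite[Chapters II, IV and V]{RY}.
\begin{enumerate}
\item[(a)] $M(t)=M(0)+B(\langle M\rangle_t)$ for a Wiener process $B$, possibly on an enlarged probability space.
\item[(b)] $\E\|M-M(0)\|^{5/2}\leq c\,\E\langle M\rangle_T^{5/4}$ (the Burkholder--Davis--Gundy inequality).
\item[(c)] If $M\geq0$, then $\p\{\|M\|>\lambda\}\leq\E M(0)/\lambda$ for $\lambda>0$, and $M$ stays at zero once it gets there.
\item[(d)] If $M$ has finite variation, it is constant. This also holds for continuous local martingales.
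\end{enumerate}

\subsection{A finite system of particles}\label{sec_finite}

We begin with $n$ particles of mass $1/n$. The $i$th of them represents the points of $[\frac{i-1}{n},\frac in)$.

\begin{prp}\label{prp_finite}
For each $n\geq1$ there are continuous processes $y_n(u)$, $u\in[0,1]$, with $y_n(u)=y_n(\lfloor nu\rfloor/n)$ and $y_n(1)=y_n(1-1/n)$, such that
\begin{enumerate}
\item[(F1)] they are square integrable martingales for the filtration they jointly generate;
\item[(F2)] $u\leq y_n(u,0)\leq u+1/n$;
\item[(F3)] $y_n(u,t)$ is nondecreasing in $u$, and two paths that meet agree from then on;
\item[(F4)] with $m_n(u,t)=\Leb\{v:\ y_n(v,t)=y_n(u,t)\}$,
\[
\langle y_n(u),y_n(v)\rangle_t=\int_0^t\frac{\I_{\{y_n(u,s)=y_n(v,s)\}}}{m_n(u,s)}\,ds.
\]
\end{enumerate}
In particular, $m_n(u,t)$ lies in $[1/n,1]$ and is nondecreasing in $t$.
\end{prp}

\begin{proof}
For $x\in\R^n$ let $\Pi(x)$ be the matrix that averages over groups of equal coordinates,
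\[
\Pi(x)_{ij}=\frac{\I_{\{x_i=x_j\}}}{|\{l:\ x_l=x_i\}|}.
\]
It is symmetric and idempotent. Let $w$ be a standard Wiener process in $\R^n$, and put $\sigma_0=0$ and $x(0)=(\frac1n,\frac2n,\ldots,1)$. Once $x$ is defined up to $\sigma_k$, continue it by
\[
x(t)=x(\sigma_k)+\sqrt n\,\Pi(x(\sigma_k))\,(w(t)-w(\sigma_k))
\]
up to the first time $\sigma_{k+1}$ at which two coordinates that differ at $\sigma_k$ become equal. If this does not happen by time $T$, set $\sigma_{k+1}=T$.

Equal coordinates have equal rows of $\Pi$, so they stay equal. By continuity the order is preserved. The number of distinct coordinates drops at each collision, so $\sigma_n=T$. Since $\Pi(x(t))=\Pi(x(\sigma_k))$ on $[\sigma_k,\sigma_{k+1})$,
\[
x(t)=x(0)+\sqrt n\int_0^t\Pi(x(s))\,dw(s),\qquad \langle x_i,x_j\rangle_t=n\int_0^t\Pi(x(s))_{ij}\,ds.
\]
It remains to set $y_n(u)=x_i$ for $u\in[\frac{i-1}{n},\frac in)$ and $y_n(1)=x_n$.
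\end{proof}

Put $R_n=\sup_u\|y_n(u)\|$. By $(F3)$, $R_n=\|y_n(0)\|\vee\|y_n(1)\|$.

\begin{lem}\label{lem_mass}
For all $n\geq1$, $u\in[0,1]$ and $t\in(0,T]$,
\[
\E\,m_n(u,t)^{-5/4}\leq\frac{c}{\sqrt t},\qquad
\E\langle y_n(u)\rangle_t^{5/4}\leq c\,t^{3/4},\qquad
\E R_n^{5/2}\leq c.
\]
\end{lem}

\begin{proof}
Let $1/n<r\leq1/2$ and choose $v\in[0,1]$ with $|v-u|=r$. The gap $G=|y_n(v)-y_n(u)|$ is a martingale by $(F1)$ and $(F3)$, and $G(0)\leq2r$. On the event $\{m_n(u,t)<r\}$ we have $G>0$ on $[0,t]$, since otherwise the cluster of $u$ would contain the whole interval between $u$ and $v$. On this event $(F4)$ gives $\langle G\rangle_t\geq\langle y_n(u)\rangle_t\geq t/r$. Hence the Wiener process $B$ associated with $G$ by (a) stays above $-2r$ on $[0,t/r]$. By the reflection principle,
\[
\p\{m_n(u,t)<r\}\leq\p\{|B(t/r)|\leq2r\}\leq\frac{2r^{3/2}}{\sqrt t}.
\]
For $r\leq1/n$ the left-hand side is zero. Therefore
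\[
\E\,m_n(u,t)^{-5/4}\leq2^{5/4}+\frac54\int_0^{1/2}\p\{m_n(u,t)<r\}\,r^{-9/4}\,dr\leq\frac c{\sqrt t}.
\]
The second bound follows because $\langle y_n(u)\rangle_t^{5/4}\leq t^{1/4}\int_0^tm_n(u,s)^{-5/4}ds$ by H\"older's inequality. The third follows from the second and (b), applied with $u=0$ and $u=1$.
\end{proof}

\subsection{Tightness in the space $C[0,T]$}\label{sec_tight}

\begin{prp}\label{prp_tight}
For each $u\in[0,1]$ the sequence $\{y_n(u)\}_{n\geq1}$ is tight in $C[0,T]$.
\end{prp}

\begin{proof}
By (a), $y_n(u,t)=y_n(u,0)+B_n(A_n(t))$, where $A_n=\langle y_n(u)\rangle$. The mass does not decrease, so $|A_n(t)-A_n(s)|\leq A_n(\delta)$ whenever $|t-s|\leq\delta\leq T$. Thus for all $\lambda,L,\eta>0$,
\begin{align*}
\p\Big\{\sup_{|t-s|\leq\delta}|y_n(u,t)-y_n(u,s)|>\lambda\Big\}
&\leq\p\{A_n(T)>L\}+\p\{A_n(\delta)>\eta\}\\
&\quad+\p\Big\{\sup_{a,b\in[0,L],\,|a-b|\leq\eta}|B_n(a)-B_n(b)|>\lambda\Big\}.
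\end{align*}
The last term does not depend on $n$, and Lemma~\ref{lem_mass} controls the other two. Choosing first $L$ large, then $\eta$ small and then $\delta$ small, we make all three as small as we wish, uniformly in $n$. As $y_n(u,0)$ is bounded, this is the usual tightness criterion in $C[0,T]$ \cite[Theorem~7.3]{Bil}.
\end{proof}

Let $Q$ be the set of rational numbers in $[0,1]$. By Proposition~\ref{prp_tight}, the families $(y_n(q))_{q\in Q}$ are tight in the Polish space $C[0,T]^Q$. By the theorems of Prokhorov and Skorohod \cite[Theorems~5.1 and~6.7]{Bil}, a subsequence of them can be realized, with the same laws, on one probability space so that almost surely
\begin{equation}\label{f_conv_Q}
y_n(q)\to z(q)\quad\text{in }C[0,T],\quad\text{for all }q\in Q.
\end{equation}
The rational coordinates determine $y_n$ through $y_n(u)=y_n(\lfloor nu\rfloor/n)$. So Proposition~\ref{prp_finite} and Lemma~\ref{lem_mass} remain valid on the new space. From now on $n$ runs over this subsequence. Almost surely $z(q,0)=q$, and $z(q,t)$ is nondecreasing in $q$.

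\subsection{Extension to the space $D([0,1],C[0,T])$}\label{sec_ext}

Define
\[
y(u,t)=\inf\{z(q,t):\ q\in Q,\ q>u\}\quad\text{for }u<1,\qquad y(1,t)=z(1,t).
\]

\begin{prp}\label{prp_ext}
After a change on a null event, $y$ is a random element of $D([0,1],C[0,T])$ satisfying $(C2)$ and $(C3)$. For each $u\in[0,1]$, almost surely $\|y_n(u)-y(u)\|\to0$.
\end{prp}

We first prove a compactness property.

\begin{lem}\label{lem_compact}
Almost surely, the closure $K$ of $\{z(q):\ q\in Q\}$ in $C[0,T]$ is compact.
\end{lem}

\begin{proof}
All the paths lie between $z(0)$ and $z(1)$. By the Arzel\`a--Ascoli theorem it suffices to prove equicontinuity at every $t\in[0,T]$.

Fix $\eps\in(0,T)$. The $n$th system has $N_n=\int_0^1du/m_n(u,\eps)$ clusters at time $\eps$, and hence $N_n$ distinct paths on $[\eps,T]$. By Lemma~\ref{lem_mass} and Fatou's lemma, $\liminf_nN_n<\infty$ almost surely. If $z(q_1),\ldots,z(q_l)$ have distinct restrictions to $[\eps,T]$, then by \eqref{f_conv_Q} so do $y_n(q_1),\ldots,y_n(q_l)$ for all large $n$. Thus $l\leq\liminf_nN_n$, and there are only finitely many such restrictions. Letting $\eps\to0$ along a sequence, we obtain equicontinuity at every $t>0$.

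For $t=0$, monotonicity in $q$ gives, for every $k\geq1$,
\[
\sup_{q\in Q}|z(q,s)-q|\leq\frac1k+\max_{0\leq j\leq k}\Big|z\Big(\frac jk,s\Big)-\frac jk\Big|,
\]
and the maximum tends to zero as $s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_ext}]
A pointwise convergent sequence in the compact set $K$ converges uniformly to an element of $K$. So $y(u)\in K$ for all $u$. By its definition, $u\mapsto y(u,t)$ is nondecreasing and right continuous for every $t$. The same property of $K$ now shows that $u\mapsto y(u)$ is right continuous with left limits in $C[0,T]$. Clearly $y(u,0)=u$. On the exceptional null event we put $y(u,t)=u$. Each $y(u,t)$ is measurable, and the evaluations generate the Borel $\sigma$-field of $D([0,1],C[0,T])$ \cite[Proposition~3.7.1]{EK}. Hence $y$ is a random element of this space.

For $u=1$ the convergence is part of \eqref{f_conv_Q}. For $u<1$ take $p,q\in Q$ with $p\leq u<q$. Then $y_n(p)\leq y_n(u)\leq y_n(q)$ and $z(p)\leq y(u)\leq z(q)$, so
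\[
\limsup_n\|y_n(u)-y(u)\|\leq\|z(q)-z(p)\|.
\]
By \eqref{f_conv_Q} and (c), for every $\lambda>0$,
\[
\p\{\|z(q)-z(p)\|>\lambda\}\leq\liminf_n\p\{\|y_n(q)-y_n(p)\|>\lambda\}\leq\frac{q-p}{\lambda}.
\]
Since $q-p$ can be taken arbitrarily small, the upper limit above is zero almost surely.
\end{proof}

\subsection{Verification of $(C1)$}\label{sec_C1}

Together with $(C1)$ we carry \eqref{f_idea1} and \eqref{f_idea2} to the limit. For $u,v\in[0,1]$ put
\begin{align*}
H_{u,v}(t)&=\min_{s\leq t}|y(u,s)-y(v,s)|,\\
U_{u,v}(t)&=H_{u,v}(t)\,y(u,t)y(v,t)-\int_0^ty(u,s)y(v,s)\,dH_{u,v}(s),\\
V_u(t)&=y(u,t)\int_0^1y(v,t)\,dv-t.
\end{align*}
The function $H_{u,v}$ is continuous and nonincreasing with values in $[0,1]$, so the integral in $U_{u,v}$ is an ordinary Stieltjes integral. Both integrals are limits of Riemann sums, so $U_{u,v}$ and $V_u$ are $(\F_t)$-adapted. They are also continuous. We write $H^n_{u,v}$, $U^n_{u,v}$, $V^n_u$ for the same functionals of $y_n$, and put $R=\sup_u\|y(u)\|=\|y(0)\|\vee\|y(1)\|$.

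\begin{prp}\label{prp_mart}
We have $\E R^{5/2}<\infty$, and for all $u,v\in[0,1]$ the processes $y(u)$, $U_{u,v}$ and $V_u$ are $(\F_t)$-martingales. In particular, $(C1)$ holds.
\end{prp}

\begin{proof}
Since $R_n\to R$ almost surely, the first claim follows from Lemma~\ref{lem_mass} and Fatou's lemma. Let $X$ be one of the three processes and $X_n$ its counterpart for $y_n$. In each case
\begin{equation}\label{f_dom}
\|X_n\|\leq R_n+R_n^2+T,
\end{equation}
and the right-hand side is bounded in $L_{5/4}$ by Lemma~\ref{lem_mass}.

We first check that $X_n$ is a martingale for the filtration of $y_n$. For $y_n(u)$ this is $(F1)$. Integration by parts and It\^o's product formula give
\begin{equation}\label{f_parts}
\begin{split}
U^n_{u,v}(t)-U^n_{u,v}(0)&=\int_0^tH^n_{u,v}(s)\,d\big(y_n(u,s)y_n(v,s)\big)\\
&=\text{local martingale}+\int_0^tH^n_{u,v}(s)\,d\langle y_n(u),y_n(v)\rangle_s.
\end{split}
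\end{equation}
The last integral vanishes by $(F4)$, because $H^n_{u,v}(s)=0$ whenever $y_n(u,s)=y_n(v,s)$. So $U^n_{u,v}$ is a local martingale, and by \eqref{f_dom} a martingale. Next, $\int_0^1y_n(v)\,dv$ is the average of $n$ square integrable martingales, and by $(F4)$
\[
\Big\langle y_n(u),\int_0^1y_n(v)\,dv\Big\rangle_t=\int_0^t\frac{m_n(u,s)}{m_n(u,s)}\,ds=t.
\]
So $V^n_u$ is a martingale too.

We now show that $X_n(t)\to X(t)$ almost surely for each $t$. For $y(u)$ this is Proposition~\ref{prp_ext}. By that proposition and Fubini's theorem, almost surely $y_n(v,t)\to y(v,t)$ for almost every $v$. As $\sup_nR_n<\infty$, dominated convergence gives $V^n_u(t)\to V_u(t)$. Finally, $Z_n=y_n(u)y_n(v)$ converges uniformly to $Z=y(u)y(v)$, and $H^n_{u,v}$ converges uniformly to $H_{u,v}$. The measures $-dH^n_{u,v}$ on $[0,t]$ have mass at most one and therefore converge weakly to $-dH_{u,v}$. Hence
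\[
\Big|\int_0^tZ_n\,dH^n_{u,v}-\int_0^tZ\,dH_{u,v}\Big|
\leq\|Z_n-Z\|+\Big|\int_0^tZ\,dH^n_{u,v}-\int_0^tZ\,dH_{u,v}\Big|\to0,
\]
and $U^n_{u,v}(t)\to U_{u,v}(t)$.

By \eqref{f_dom} the variables $X_n(t)$ are uniformly integrable, so they also converge in $L_1$. Let $s\leq t$, $u_1,\ldots,u_k\in[0,1]$, $s_1,\ldots,s_k\leq s$, and let $\varphi:\R^k\to\R$ be bounded and continuous. We may pass to the limit in
\[
\E\big[(X_n(t)-X_n(s))\,\varphi(y_n(u_1,s_1),\ldots,y_n(u_k,s_k))\big]=0
\]
and obtain the same identity for $X$ and $y$. By the monotone class theorem, $X$ is an $(\F_t)$-martingale.
\end{proof}

\subsection{Verification of conditions $(C4)$ and $(C5)$}\label{sec_C45}

The finite systems are no longer needed. We use only $(C3)$ and Proposition~\ref{prp_mart}.

\begin{lem}\label{lem_C5}
Condition $(C5)$ holds.
\end{lem}

\begin{proof}
By $(C1)$, the computation \eqref{f_parts} applies to $y$ as well. Since $U_{u,v}$ is a martingale,
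\[
\int_0^tH_{u,v}(s)\,d\langle y(u),y(v)\rangle_s,\qquad t\in[0,T],
\]
is a continuous local martingale of finite variation. By (d) it vanishes identically. As $H_{u,v}>0$ on $[0,\tau_{u,v})$, the process $\langle y(u),y(v)\rangle$ vanishes on this interval, and by continuity at $\tau_{u,v}$.
\end{proof}

\begin{lem}\label{lem_C4}
Condition $(C4)$ holds.
\end{lem}

\begin{proof}
Fix $u\in[0,1]$ and put $A=\langle y(u)\rangle$. For each $v$, the process $|y(v)-y(u)|$ is a nonnegative martingale by $(C1)$ and $(C3)$. So by (c) the paths $y(u)$ and $y(v)$ almost surely agree after they meet. Together with $(C5)$ this gives
\[
\langle y(u),y(v)\rangle_t=A(t)-A(t\wedge\tau_{u,v})=\int_0^t\I_{\{H_{u,v}(s)=0\}}\,dA(s).
\]
Consequently, for every $v$,
\[
y(u,t)y(v,t)-\int_0^t\I_{\{H_{u,v}(s)=0\}}\,dA(s),\qquad t\in[0,T],
\]
is a martingale. It is jointly measurable in $(v,\omega)$ and bounded by the integrable variable $R^2+A(T)$. By the definition of the mass,
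\[
\int_0^1\I_{\{H_{u,v}(s)=0\}}\,dv=m(u,s).
\]
Integrating over $v$ and using Fubini's theorem, we find that
\[
y(u,t)\int_0^1y(v,t)\,dv-\int_0^tm(u,s)\,dA(s),\qquad t\in[0,T],
\]
is a martingale. It differs from the martingale $V_u$ by a continuous process of finite variation. By (d), almost surely
\[
\int_0^tm(u,s)\,dA(s)=t\qquad\text{for all }t\in[0,T].
\]
Since $m(u,\cdot)$ is nondecreasing, this gives $m(u,t)A(t)\geq t$, so $m(u,t)>0$ for all $t>0$. We can therefore divide the identity of measures $m(u,s)\,dA(s)=ds$ by $m(u,s)$ on $(0,T]$. As $A$ is continuous and $A(0)=0$,
\[
A(t)=\int_0^t\frac{ds}{m(u,s)},\qquad t\in[0,T].\qedhere
\]
\end{proof}

Propositions~\ref{prp_ext} and~\ref{prp_mart} and Lemmas~\ref{lem_C5} and~\ref{lem_C4} together prove Theorem~\ref{thm_main}.

\end{document}
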